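\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sL}{\sqrt{L}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Continuous characterizations: a short proof]{A short proof of the
continuous characterization of weighted Besov and Triebel--Lizorkin spaces
associated to operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a nonnegative self-adjoint operator with Gaussian heat kernel
bounds on a space of homogeneous type. We give a short proof of the
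characterization, due to Bui, Bui and Duong, of the weighted Besov and
Triebel--Lizorkin spaces of $L$ by spectral multipliers without compact
support, for all indices and all $A_\infty$ weights. A single inequality
replaces the usual bootstrap for the Peetre maximal function, and no
reproducing formula in a space of distributions is needed. One clause of the
original statement, the existence of a suitable representative $f-\rho$, is
false in general, as a Schr\"odinger operator on the line shows. We prove that
clause in every instance in which it is true, together with a form of it that
always holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d,\mu)$ be a space of homogeneous type, where $d$ is a quasi-distance
and $\mu(X)=\infty$. Write $V(x,r)=\mu(B(x,r))$ and fix $n>0$ such that
\[
V(x,sr)\le Cs^nV(x,r),\qquad x\in X,\ r>0,\ s\ge1 .
\]
We consider a nonnegative self-adjoint operator $L$ on $L^2(X)$. The only
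hypothesis on $L$ is that the kernel of $e^{-tL}$ obeys
\begin{equation}\tag{GE}\label{GE}
|p_t(x,y)|\le \frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big).
\end{equation}

In this setting Bui, Bui and Duong \cite{BBD} introduced weighted Besov and
Triebel--Lizorkin quasi-norms $\|f\|$ by means of a dyadic decomposition of the
spectrum. Their central result \cite[Theorem 3.6]{BBD} allows the dyadic pieces
to be replaced by $\varphi(t\sL)f$, where $\varphi(\xi)=\xi^{2m}\phi(\xi)$ need
not have compact support. It asserts that for each distribution $f$ there is a
generalized polynomial $\rho$ with
\begin{equation}\label{original}
\|\varphi^*_\lambda(t\sL)(f-\rho)\|_Y\lesssim\|f\|\lesssim\|\varphi(t\sL)f\|_Y .
\end{equation}
Here $\varphi^*_\lambda$ is the Peetre maximal function and $Y$ is a mixed norm
on $X\times(0,\infty)$. The closest earlier and later work is the following.

\begin{enumerate}[(i)]
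\item On $\R^n$ the theorem is due to Bui, Paluszy\'nski and Taibleson
\cite{BPT1,BPT2}. Its core is a sub-mean value inequality of Str\"omberg and
Torchinsky \cite[Chapter V]{ST}. This is proved by dividing by a maximal
function, which must first be shown to be finite.

\item Rychkov \cite{R1,R2} simplified the Euclidean argument. Ullrich \cite{U}
reports Hansen's observation that finiteness is a real issue in \cite{R1}, and
returns to the method of \cite{ST}. See also \cite{BC}.

\item For operators whose heat kernels are also H\"older continuous and
conservative, heat semigroup characterizations appear in \cite{KP,GKKP,LYY}.
The later papers \cite{HH}, on inhomogeneous spaces, and \cite{HRRV}, on
homogeneous groups, obtain continuous characterizations for all indices by
adapting the methods in (i) and (ii).
\end{enumerate}

In the method of \cite{ST}, as carried out in \cite{BBD}, finiteness takes three
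passes. The inequality is first proved with a constant depending on $f$. It is
then applied at all other points and scales to bound the maximal function.
Finally the first argument is repeated. The proof of \eqref{original} in
\cite{BBD} goes through this procedure three times (Lemma 2.14, Proposition 2.17
and Step 3 of Theorem 3.6), each time treating small and large exponents
separately. It also relies on three reproducing formulas for distributions and
on the identification $\mathcal S'/\PP=\mathcal S'_\infty$.

The purpose of this paper is to dispense with all of this. Fix one point and one
scale, and let $S(\kappa)$ be the maximal function with decay exponent $\kappa$.
Let $G$ be the $L^r$ average that should control it, but formed with a
\emph{different} exponent $\nu$. We show that for every $r>0$,
\begin{equation}\label{idea}
S\Big(\frac{\kappa+r\nu}{1+r}\Big)^{1+r}\le C_\kappa\,S(\kappa)\,G .
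\end{equation}
The map $\kappa\mapsto(\kappa+r\nu)/(1+r)$ contracts to $\nu$. Hence
\eqref{idea} carries finiteness from large $\kappa$, where it is obvious, down
to every $\kappa>\nu$, and then gives $S(\kappa)^r\lesssim G$. We have not found
this device in the literature. The function $S$, the expansion over finer scales
and the idea of absorption come from \cite{ST,BPT1,R2}.

The first inequality in \eqref{original} needs a correction, because
\emph{a suitable $\rho$ need not exist}. What is always true is that a
generalized polynomial can be subtracted from $L^mf$ instead of $f$. From this
we recover \eqref{original} exactly as written whenever some $\rho$ makes its
left side finite, so no true instance of the original theorem is lost. The paper
is arranged as follows.

$\bullet$ Section 2 collects the standard tools and proves the maximal function
estimates. The one substantial result that we quote is the weighted
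Fefferman--Stein inequality. No result of \cite{BBD} is used.

$\bullet$ Section 3 proves the characterization, Theorem \ref{main}, for both
scales of spaces at once.

$\bullet$ Section 4 contains the counterexample. It plays no part in the proof.

We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the functions,
points and scales involved, and $A\sim B$ when also $B\lesssim A$. Since kernels
need not be continuous, relations between functions on $X$ hold almost
everywhere and suprema over $X$ are essential suprema. Statements in \cite{BBD}
are quoted from the arXiv version.

\section{Preliminaries and maximal function estimates}

\subsection{Muckenhoupt weights and mixed norms}

Put $D_t(x,y)=1+d(x,y)/t$. The quasi-triangle inequality and doubling give
\begin{equation}\label{triangle}
D_t(x,z)\lesssim D_t(x,y)D_t(y,z),\qquad V(x,t)\lesssim D_t(x,y)^nV(y,t).
\end{equation}
Let $\M$ be the Hardy--Littlewood maximal operator and
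$\M_rg=(\M|g|^r)^{1/r}$. On the set where $2^i\le D_t(x,y)<2^{i+1}$ we have
$V(x,2^{i+1}t)\lesssim2^{in}V(y,t)$. Summing over $i\ge0$, we get
\begin{equation}\label{average}
\int_X\frac{|g(y)|}{D_t(x,y)^N}\frac{d\mu(y)}{V(y,t)}\lesssim\M g(x),
\qquad N>n .
\end{equation}

Fix $\alpha\in\R$ and a Muckenhoupt weight $w\in A_\infty$, and let
$q_w=\inf\{s:w\in A_s\}$. We denote the quasi-norm of $L^p(w\,d\mu)$ by
$\|\cdot\|_{p,w}$. For a function $F$ on $X\times(0,\infty)$ and $0<q\le\infty$,
the pair $(\|F\|_Y,r_Y)$ will mean either of the following, with the usual
change if $q=\infty$:
\begin{align}
\|F\|_Y&=\Big(\int_0^\infty\big[t^{-\alpha}\|F(\cdot,t)\|_{p,w}\big]^q
 \frac{dt}t\Big)^{1/q},& r_Y&=\frac p{q_w};\tag{B}\label{B}\\
\|F\|_Y&=\Big\|\Big(\int_0^\infty\big[t^{-\alpha}|F(\cdot,t)|\big]^q
 \frac{dt}t\Big)^{1/q}\Big\|_{p,w},& r_Y&=\min\Big\{q,\frac p{q_w}\Big\}.
 \tag{F}\label{F}
\end{align}
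Here $0<p\le\infty$ in case \eqref{B} and $0<p<\infty$ in case \eqref{F}.

Two properties are common to both cases. With $\sigma=\min\{1,p,q\}$, the
functional $\|\cdot\|_Y^\sigma$ is subadditive. A change of variable in $t$
therefore gives, for $c_k\ge0$,
\begin{equation}\label{shift}
\Big\|\sum_{k\in\Z}c_k|F(x,2^{-k}t)|\Big\|_Y
\le\Big(\sum_{k\in\Z}(c_k2^{-k\alpha})^\sigma\Big)^{1/\sigma}\|F\|_Y .
\end{equation}
Next, with $\M_r$ acting in the variable $x$,
\begin{equation}\label{FS}
\|\M_rF\|_Y\lesssim\|F\|_Y,\qquad 0<r<r_Y .
\end{equation}
This is trivial if $p=\infty$. Otherwise it follows by applying to
$|t^{-\alpha}F|^r$, with $p_1=p/r$ and $q_1=q/r$, the weighted form of the
Fefferman--Stein inequality \cite{FS}: \emph{if $1<p_1<\infty$ and
$w\in A_{p_1}$, then $\M$ is bounded on $L^{p_1}(w\,d\mu)$, and on
$L^{p_1}(w\,d\mu;L^{q_1}(dt/t))$ for $1<q_1\le\infty$.} The scalar statement is
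in \cite{AM}. It gives the cases $q_1=p_1$ and $q_1=\infty$ at once, and Rubio
de Francia extrapolation (see \cite[Section 2]{DK}) gives the others.

\subsection{Kernel estimates and distributions}

Let $\E$ be the space of even Schwartz functions on $\R$, and let $\E_0$ consist
of those with compact support in $\R\setminus\{0\}$. The next lemma is standard
(compare \cite[Theorem 3.4]{KP}) and is needed even to define the spaces. As it
is usually stated for metric spaces, we recall a proof by the method of
\cite{DOS}.

\begin{lem}\label{kernel}
For each $N>0$ there is a continuous seminorm $\|\cdot\|_{(N)}$ on $\E$ such
that the kernel of $\eta(t\sL)$ satisfies
\[
|K_{\eta(t\sL)}(x,y)|\le\frac{\|\eta\|_{(N)}}{V(y,t)D_t(x,y)^N},
\qquad \eta\in\E,\ t>0 .
\]
\end{lem}

\begin{proof}
We may take $N$ to be an integer and, by \eqref{triangle}, replace $V(y,t)$ by
$v=\sqrt{V(x,t)V(y,t)}$. By \eqref{GE}, the holomorphic function
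\[
h(z)=v\,p_{(1+z)t^2}(x,y)
=v\,\big\langle e^{-zt^2L}p_{t^2/2}(\cdot,y),\,p_{t^2/2}(\cdot,x)\big\rangle
\]
is $O(1)$ for $\operatorname{Re}z>0$ and is $O(e^{-c'd(x,y)^2/t^2})$ on the slit
$(0,1]$. The conformal map $\sqrt{z^2-1}$ shows that the slit has harmonic
measure $\gtrsim(1+\tau^2)^{-1}$ at $2-i\tau$. So the two-constants theorem
gives $|h(2-i\tau)|\lesssim(1+|\tau|)^ND_t(x,y)^{-N}$.

If $\eta$ is supported in $[-2,2]$, write $e^{3\xi^2}\eta(\xi)=H(\xi^2)$ with
$H$ supported in $[-1,4]$ and $\|H\|_{C^{N+2}}\lesssim\|\eta\|_{C^{2N+4}}$. The
estimate then follows from
$\eta(t\sL)=\frac1{2\pi}\int\widehat H(\tau)e^{-(3-i\tau)t^2L}\,d\tau$.
In general, a dyadic partition gives $\eta=\sum_{j\ge0}\eta_j(2^{-j}\cdot)$ with
even $\eta_j$ supported in $[-2,2]$. Summing the estimates at the scales
$2^{-j}t$, we obtain the lemma with the seminorm
$C\sum_j2^{jn}\|\eta_j\|_{C^{2N+4}}$.
\end{proof}

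Fix $x_0\in X$. As in \cite{KP,BBD}, $\mathcal S$ is the Fr\'echet space of all
$h\in\bigcap_\ell D(L^\ell)$ for which the seminorms
$\sup_xD_1(x_0,x)^k|L^\ell h(x)|$, $k,\ell\ge0$, are finite. Its dual is
$\mathcal S'$, and $\langle f,h\rangle$ extends the inner product of $L^2(X)$.
The generalized polynomials are
\[
\PP=\{P\in\mathcal S':L^kP=0\text{ for some }k\}.
\]
For $\eta\in\E$ and $f\in\mathcal S'$ one sets
$\eta(t\sL)f(x)=\langle f,K_{\bar\eta(t\sL)}(\cdot,x)\rangle$. The operator
$(t^2L)^\ell$ maps this kernel to the kernel associated with
$\xi^{2\ell}\bar\eta$, and $f$ is bounded by finitely many seminorms. Hence Lemma
\ref{kernel} and \eqref{triangle} provide a number $a=a(f)$ and a continuous
seminorm $\|\cdot\|_f$ on $\E$ with
\begin{equation}\label{growth}
|\eta(t\sL)f(x)|\le\|\eta\|_f\,(t+t^{-1})^aD_1(x_0,x)^a .
\end{equation}

For $h\in\mathcal S$ the integral $\int K_{\bar\eta(t\sL)}(\cdot,x)h(x)\,d\mu(x)$
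converges absolutely in $\mathcal S$. Thus $\eta(t\sL)$ on $\mathcal S'$ is the
adjoint of $\bar\eta(t\sL)$ on $\mathcal S$. In particular, products of
multipliers act as compositions, and $\xi^2$ acts as $L$. By \eqref{growth},
\emph{a series of multipliers that converges in $\E$ may be applied to $f$ term
by term, pointwise.} This is all we shall need in place of reproducing formulas.

\subsection{Maximal function estimates}

Fix $\lambda>0$. For a function $g$ of polynomial growth and for
$f\in\mathcal S'$, the Peetre maximal functions are
\[
g^*_t(x)=\sup_{y\in X}\frac{|g(y)|}{D_t(x,y)^\lambda},\qquad
\varphi^*_\lambda(t\sL)f=[\varphi(t\sL)f]^*_t .
\]
We start with the usual almost orthogonality estimate.

\begin{lem}\label{orth}
Let $\eta\in\xi^{2m}\E$ for an integer $m\ge0$, let $\gamma\in\E_0$ and let
$A>0$. Then for all $s,t>0$ and all $g$ of polynomial growth,
\[
[\eta(t\sL)\gamma(s\sL)g]^*_t\lesssim\min\{(t/s)^{2m},(s/t)^A\}\,g^*_s .
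\]
\end{lem}

\begin{proof}
Put $\tau=t/s$ and $\zeta=\eta(\tau\,\cdot)\gamma$, so that the operator is
$\zeta(s\sL)$. Since $|\xi|\sim1$ on the support of $\gamma$, each seminorm of
$\zeta$ is $\lesssim\min\{\tau^{2m},\tau^{-A-\lambda}\}$. Also
$|g(z)|\lesssim g^*_s(x)D_s(x,y)^\lambda D_s(y,z)^\lambda$. Lemma \ref{kernel}
and \eqref{average} give
\[
|\zeta(s\sL)g(y)|\lesssim\|\zeta\|_{(\lambda+n+1)}\,g^*_s(x)\,D_s(x,y)^\lambda,
\]
and it remains to note that $D_s\le\max\{1,\tau\}D_t$.
\end{proof}

Call $\varphi\in\E$ \emph{admissible} if there is $\gamma\in\E_0$ such that
\begin{equation}\label{admissible}
\sum_{k\in\Z}(\gamma\varphi)(2^{-k}\xi)=1,\qquad\xi\ne0 .
\end{equation}
The following inequality of Str\"omberg--Torchinsky type contains the difficulty
of the theorem.

\begin{prop}\label{key}
Let $\varphi$ be admissible, $0<r<\infty$, $\lambda>n/r$ and $A>0$. Then for all
$f\in\mathcal S'$, $x\in X$ and $t>0$,
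\[
\varphi^*_\lambda(t\sL)f(x)\lesssim
\sup_{k\ge0}\,2^{-kA}\M_r\big(\varphi(2^{-k}t\sL)f\big)(x).
\]
\end{prop}

\begin{proof}
Choose $\nu\in(n/r,\lambda)$, and then $\beta\ge1$ with $\beta\nu>A+n/r$. Fix
$x$ and $t$. For $k\ge0$ put $t_k=2^{-k}t$ and
\[
u_k=\varphi(t_k\sL)f,\qquad \delta_k(y)=2^{k\beta}D_t(x,y),\qquad
d\mu_k(y)=\frac{d\mu(y)}{V(y,t_k)} .
\]
Define
\[
S(\kappa)=\sup_{k\ge0}\,\sup_{X}\frac{|u_k|}{\delta_k^\kappa},\qquad
G=\sum_{k\ge0}\int_X\Big(\frac{|u_k|}{\delta_k^\nu}\Big)^rd\mu_k .
\]
The function $S$ is nonincreasing, and
$\varphi^*_\lambda(t\sL)f(x)\le S(\lambda)$. By doubling and \eqref{average},
\[
G\lesssim\sum_{k\ge0}2^{-k(\beta\nu r-n)}\M_ru_k(x)^r
\lesssim\Big(\sup_{k\ge0}2^{-kA}\M_ru_k(x)\Big)^r .
\]
So it suffices to prove $S(\lambda)^r\lesssim G$, assuming $G<\infty$.

Let $\eta_0=1-\sum_{i\ge1}(\gamma\varphi)(2^{-i}\cdot)$, and let
$\eta_i=\varphi\,\gamma(2^{-i}\cdot)$ for $i\ge1$. By \eqref{admissible},
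$\eta_0$ has compact support. For $i\ge1$ the function $\eta_i$ lives where
$|\xi|\sim2^i$, so its seminorms decay faster than any power of $2^{-i}$. Thus
$\varphi=\sum_{i\ge0}\eta_i\,\varphi(2^{-i}\cdot)$ in $\E$, and consequently
$u_k=\sum_{i\ge0}\eta_i(t_k\sL)u_{k+i}$. Lemma \ref{kernel} gives, for every
$N>n$,
\[
|u_k(y)|\le C_N\sum_{i\ge0}\int_X
\frac{|u_{k+i}(z)|}{[2^iD_{t_k}(y,z)]^{N}}\,d\mu_k(z).
\]
By \eqref{average}, the right side is an integral in $(i,z)$ against a measure
of bounded total mass. By H\"older's inequality, the estimate therefore remains
true with $|u_k|$ and $|u_{k+i}|$ raised to the power $1+r$. Moreover,
\[
\mu_k\le\mu_{k+i},\qquad
\delta_{k+i}(z)\lesssim[2^iD_{t_k}(y,z)]^\beta\,\delta_k(y).
\]
Given $\kappa\ge\nu$, put $\kappa'=(\kappa+r\nu)/(1+r)\in[\nu,\kappa]$ and take
$N=\beta(1+r)\kappa'>n$. Dividing by $\delta_k(y)^{(1+r)\kappa'}$ and taking the
supremum, we obtain
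\begin{equation}\label{contract}
S(\kappa')^{1+r}\le C_\kappa\sum_{k\ge0}\int_X
\frac{|u_k|^{1+r}}{\delta_k^{\kappa+r\nu}}\,d\mu_k
\le C_\kappa\,S(\kappa)\,G,
\end{equation}
where $C_\kappa$ does not depend on $f$, $x$ or $t$.

By \eqref{growth}, $S(\kappa)$ is finite for large $\kappa$. By
\eqref{contract}, finiteness passes from $\kappa$ to $\kappa'$. Since
$\kappa'-\nu=(\kappa-\nu)/(1+r)$, finitely many such steps lead below $\lambda$,
and so $S(\lambda)<\infty$. Now \eqref{contract} with $\kappa=\lambda$ gives
$S(\lambda)^{1+r}\le C_\lambda S(\lambda)G$, whence
$S(\lambda)^r\le C_\lambda G$.
\end{proof}

\section{Besov and Triebel--Lizorkin spaces associated to $L$: continuous
characterizations}

\subsection{Definitions}

A \emph{partition of unity} is a function $\psi\in\E_0$, supported in
$\{1/2\le|\xi|\le2\}$, whose dilates $\psi_j=\psi(2^{-j}\cdot)$, $j\in\Z$, sum
to $1$ on $\R\setminus\{0\}$. We fix an arbitrary one.

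\begin{defn}[\cite{BBD}]
For $f\in\mathcal S'$, set
\begin{align*}
\|f\|_{\dot B^{\alpha,L}_{p,q,w}}
&=\Big(\sum_{j\in\Z}\big[2^{j\alpha}\|\psi_j(\sL)f\|_{p,w}\big]^q\Big)^{1/q},\\
\|f\|_{\dot F^{\alpha,L}_{p,q,w}}
&=\Big\|\Big(\sum_{j\in\Z}\big[2^{j\alpha}|\psi_j(\sL)f|\big]^q\Big)^{1/q}
\Big\|_{p,w}.
\end{align*}
For an integer $m\ge0$, the class $\mathscr S_m(\R)$ consists of the functions
$\varphi=\xi^{2m}\phi$, $\phi\in\E$, that have no zero in $(1/2,2)$.
\end{defn}

We write $\|f\|$ for the first quasi-norm in case \eqref{B} and for the second
in case \eqref{F}.

\subsection{Characterizations by functions in $\mathscr S_m(\R)$}

\begin{thm}\label{main}
Let $w\in A_\infty$, $\alpha\in\R$, $m>\alpha/2$ and
$\varphi=\xi^{2m}\phi\in\mathscr S_m(\R)$. Assume that
\begin{itemize}
\item in case \eqref{B}, $0<p,q\le\infty$ and $\lambda>nq_w/p$;
\item in case \eqref{F}, $0<p<\infty$, $0<q\le\infty$ and
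$\lambda>\max\{n/q,nq_w/p\}$.
\end{itemize}
Then the following hold for every $f\in\mathcal S'$.
\begin{enumerate}[{\rm(a)}]
\item $\|f\|\lesssim\|\varphi(t\sL)f\|_Y$.
\item There is $P\in\PP$ such that
$\|t^{2m}\phi^*_\lambda(t\sL)(L^mf-P)\|_Y\lesssim\|f\|$.
\item The inequality
\begin{equation}\label{rho}
\|\varphi^*_\lambda(t\sL)(f-\rho)\|_Y\lesssim\|f\|
\end{equation}
holds for every $\rho\in\PP$ with $L^m\rho=P$, and for every $\rho\in\PP$ that
makes its left side finite.
\end{enumerate}
The constants do not depend on $f$, $P$ or $\rho$.
\end{thm}

The last assertion of (c) uses a simple fact about $\PP$.

\begin{lem}\label{poly}
Let $Q\in\PP$, $\phi\in\E$ and $2m>\alpha$. If
$\|t^{2m}\phi(t\sL)Q\|_Y<\infty$, then $\phi(t\sL)Q=0$ for all $t>0$.
\end{lem}

\begin{proof}
Let $L^kQ=0$. Let $T$ be the Taylor polynomial of $\phi$ at $0$ of degree less
than $2k$, and let $\Theta\in\E$ equal $1$ near $0$. The multiplier
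$\phi(t\,\cdot)-T(t\,\cdot)\Theta$ lies in $\xi^{2k}\E$, so it annihilates $Q$.
Hence $\phi(t\sL)Q$ is a polynomial in $t$ whose coefficients are functions on
$X$. If this polynomial is nonzero, its modulus is bounded below on a set
$E\times(t_0,\infty)$ with $\mu(E)>0$. The norm is then infinite, because
$2m>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f_j=\psi_j(\sL)f$ and
\[
\Phi(\cdot,t)=\varphi(t\sL)f,\qquad
\Psi(\cdot,t)=f_j\quad\text{for }2^{-j}\le t<2^{-j+1},
\]
so that $\|\Psi\|_Y\sim\|f\|$. For a function $F$ on $X\times(0,\infty)$ write
$F^*(\cdot,t)=[F(\cdot,t)]^*_t$.

\medskip
\noindent\textbf{Step 1: the maximal functions.} The function $\varphi$ is
admissible: take $\gamma=\theta/\varphi$, where $\theta$ is a partition of unity
supported in $\{1/2<|\xi|<2\}$. So is $\psi$: in place of $\gamma$ take any
$\chi\in\E_0$ equal to $1$ on the support of $\psi$. The hypothesis on $\lambda$
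says that $\lambda>n/r_Y$, so we can fix $r\in(n/\lambda,r_Y)$. Fix also
$A>|\alpha|$. For both $F=\Phi$ and $F=\Psi$, Proposition \ref{key} gives
$F^*(\cdot,t)\lesssim\sum_{k\ge0}2^{-kA}\M_rF(\cdot,2^{-k}t)$. By \eqref{shift}
and \eqref{FS},
\begin{equation}\label{peetre}
\|\Phi^*\|_Y\lesssim\|\Phi\|_Y,\qquad\|\Psi^*\|_Y\lesssim\|f\| .
\end{equation}

\medskip
\noindent\textbf{Step 2: proof of (a).} For $2^{-j}\le t<2^{-j+1}$ we have
$\psi_j=\sum_{|k|\le2}\psi_j\,\theta(2^{-k}t\,\cdot)$, that is,
\[
\Psi(\cdot,t)=\sum_{|k|\le2}\psi(2^{-j}\sL)\,\gamma(2^{-k}t\sL)\,
\Phi(\cdot,2^{-k}t).
\]
Lemma \ref{orth} yields
$|\Psi(\cdot,t)|\lesssim\sum_{|k|\le2}\Phi^*(\cdot,2^{-k}t)$. Now (a) follows
from \eqref{shift} and \eqref{peetre}.

\medskip
\noindent\textbf{Step 3: proof of (b).} From now on we may assume
$\|f\|<\infty$. As in the Euclidean theory \cite{P}, the polynomial is what
remains at frequency zero. Let
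\[
\Theta=1-\sum_{j\ge1}\psi_j\in\E,\qquad P_j=L^m\Theta(2^{-j}\sL)f .
\]
Then $P_j-P_{j-1}=L^mf_j$ and $f_j=\chi(2^{-j}\sL)f_j$. Apply Lemma \ref{orth}
to the pair $\xi^{2m}\chi$, $\chi$, with both scales equal to $2^{-j}$. For
$j\le0$ we get
\[
\sup_y\frac{|L^mf_j(y)|}{D_1(x_0,y)^\lambda}\lesssim2^{2mj}\,\Psi^*(x,t)
\quad\text{for }(x,t)\in B(x_0,1)\times[2^{-j},2^{-j+1}).
\]
The indicator of this set has $Y$-norm $c\,2^{j\alpha}$ with $c>0$. By
\eqref{peetre}, the left side is therefore $O(2^{j(2m-\alpha)})$, which is
summable over $j\le0$. So there is a function $P$ of polynomial growth such that
$(P_j-P)D_1(x_0,\cdot)^{-\lambda}\to0$ uniformly as $j\to-\infty$. If $2k>a(f)$,
then \eqref{growth} shows that, in $\mathcal S'$,
\[
L^kP=\lim_{j\to-\infty}2^{2j(k+m)}(\xi^{2(k+m)}\Theta)(2^{-j}\sL)f=0 .
\]
Thus $P\in\PP$.

The identity
$\varphi(t\,\cdot)=\varphi(t\,\cdot)\Theta(2^{-J}\cdot)
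+\sum_{j>J}\varphi(t\,\cdot)\psi_j$ holds in $\E$. Applied to $f$, its first
term on the right becomes $t^{2m}\phi(t\sL)P_J$. Letting $J\to-\infty$, we find
\[
U(\cdot,t):=t^{2m}\phi(t\sL)(L^mf-P)
=\sum_{j\in\Z}\varphi(t\sL)\chi(2^{-j}\sL)f_j .
\]
By Lemma \ref{orth},
\[
U^*(\cdot,t)\lesssim\sum_{k\in\Z}\min\{2^{2mk},2^{-kA}\}\,\Psi^*(\cdot,2^{-k}t).
\]
Since $-A<\alpha<2m$, \eqref{shift} and \eqref{peetre} give
$\|U^*\|_Y\lesssim\|f\|$, which is (b).

\medskip
\noindent\textbf{Step 4: proof of (c).} For $\rho\in\PP$,
\[
\varphi(t\sL)(f-\rho)=U(\cdot,t)+t^{2m}\phi(t\sL)(P-L^m\rho).
\]
The last term vanishes if $L^m\rho=P$. If the left side of \eqref{rho} is
finite, the last term has finite $Y$-norm, so it vanishes by Lemma \ref{poly}.
In either case \eqref{rho} reduces to (b).
\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{main}, \eqref{original} holds for some
$\rho\in\PP$ if $\alpha<0$, and also if $L\PP=\PP$, as is the case for the
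Laplacian on $\R^n$. If $f\in L^2(X)$, it holds with $\rho=0$.
\end{cor}

\begin{proof}
If $\alpha<0$, apply the theorem with $m=0$ and take $\rho=P$. If $L\PP=\PP$,
solve $L^m\rho=P$. If $f\in L^2(X)$, Lemma \ref{kernel} gives
$|P_j(x)|\lesssim V(x,2^{-j})^{-1/2}\|f\|_2$ for $j\le0$. Hence $P=0$, because
$\mu(X)=\infty$.
\end{proof}

\begin{rem}
Part (b) can always be written in the form \eqref{rho}. Indeed, $L$ is injective
on $\mathcal S$, since $Lh=0$ implies $h=e^{-tL}h\to0$ as $t\to\infty$. So
$\langle\rho,L^mh\rangle=\langle P,h\rangle$ defines a functional $\rho$ on
$L^m\mathcal S$, a space that contains the kernels defining $\varphi(t\sL)$.
With this $\rho$, (b) is precisely \eqref{rho}. The only thing that can fail is
the continuity of $\rho$ in the topology of $\mathcal S$.
\end{rem}

\section{An operator for which no representative exists}

In \cite{BBD}, $\rho$ is taken from the formula
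$f-\rho=c\int_0^\infty\psi(t\sL)f\,dt/t$ in $\mathcal S'$, stated in Proposition
2.11 there. The convergence of this integral at $t=\infty$ is not established.
The next result shows that no other argument can supply $\rho$.

\begin{prop}
Let $X=\R$, $w=1$, $p=q=6$, $11/6<\alpha<2$ and
$\varphi(\xi)=\xi^2e^{-\xi^2}$, so that $m=1$ and cases \eqref{B} and \eqref{F}
coincide. There are a bounded potential $W\ge0$ and a function $f$ of polynomial
growth such that $L=-d^2/dx^2+W$ satisfies \eqref{GE} and $\|f\|<\infty$, but
\[
\|\varphi(t\sL)(f-\rho)\|_Y=\infty\qquad\text{for every }\rho\in\PP .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: the operator.} Let $\ell_1=1$ and $\ell_{k+1}=e^{2\ell_k}$. Set
\[
u(x)=\sum_{k\ge1}\ell_k^{-1/2}e^{-x/\ell_k}\quad(x\ge0),\qquad
u(x)=u(0)+u'(0)x\quad(x<0),
\]
and let $g=u\mathbf 1_{(0,\infty)}$. The $k$th term of $g$ has $L^s$ norm
$s^{-1/s}\ell_k^{1/s-1/2}$, and all terms are positive. This, and splitting the
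series after its $k$th term, gives
\begin{equation}\label{u}
g\in L^3\cap L^6,\qquad g\notin L^2,\qquad u(\ell_k^2)\lesssim e^{-\ell_k}.
\end{equation}
On $(0,\infty)$ the function $u$ is decreasing and convex, and $|u^{(i)}|\le u$
for all $i$. Put $W=u''/u$ there and $W=0$ elsewhere. Then $0\le W\le1$, so
\eqref{GE} holds by domination by the free heat kernel. All derivatives of $W$
are bounded on $(0,\infty)$.

If $h\in\mathcal S$, then $h$ and $h''=Wh-Lh$ decay rapidly, and hence so does
$h'$. Integration by parts gives $Lu=0$ in $\mathcal S'$. Thus $u\in\PP$.

\medskip
\noindent\textbf{Step 2: $L\rho=u$ has no solution in $\mathcal S'$.} Let
$\omega$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$
on $[2,\infty)$. Put $\omega_b=\omega(\cdot-b)$ and
\[
h_k=u\,(\omega_0-\omega_{\ell_k^2})\in C_c^\infty(0,\infty)\subset\mathcal S .
\]
For $b\ge0$ the function $-(u\omega_b)''+Wu\omega_b=-2u'\omega_b'-u\omega_b''$
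is supported in $[b+1,b+2]$, and it and each of its derivatives are $O(u(b))$.
By the last estimate in \eqref{u}, the sequence $Lh_k$ is bounded in
$\mathcal S$. So $\langle L\rho,h_k\rangle$ is bounded for each
$\rho\in\mathcal S'$. On the other hand,
$\langle u,h_k\rangle\to\int u^2\omega=\infty$.

\medskip
\noindent\textbf{Step 3: the function $f$.} Let
$f(x)=-\big(u(0)x^2/2+u'(0)x^3/6\big)\mathbf 1_{(-\infty,0)}(x)$. Then $Lf=u-g$.
Lemma \ref{kernel}, Young's inequality and \eqref{u} give, for each $\eta\in\E$,
\begin{equation}\label{decay}
\|t^2\eta(t\sL)g\|_6\lesssim\min\{t^2,t^{11/6}\}.
\end{equation}
Take $\eta=\xi^{-2}\psi\in\E_0$. Then $\eta(t\sL)u=0$, so
$\psi(t\sL)f=-t^2\eta(t\sL)g$. As $11/6<\alpha<2$, \eqref{decay} shows that
$\|f\|<\infty$.

Finally, let $\rho\in\PP$ and $Q=u-L\rho\in\PP$. We have
\[
\varphi(t\sL)(f-\rho)=t^2e^{-t^2L}Q-t^2e^{-t^2L}g,
\]
and the last term has finite $Y$-norm by \eqref{decay}. Suppose that the left
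side has finite norm too. Lemma \ref{poly} then gives $e^{-sL}Q=0$ for all
$s>0$. For $h\in\mathcal S$, \eqref{GE} shows that
$h-e^{-sL}h=\int_0^se^{-\tau L}Lh\,d\tau\to0$ in $\mathcal S$ as $s\to0$. Hence
$Q=0$, which contradicts Step 2.
\end{proof}

\end{document}
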